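\documentclass[envcount]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[top=1.3in, bottom=1.3in, left=1.2in, right=1.2in]{geometry}

\title{Complexity of Coloring Graphs without\\ Linear Forests and Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We determine the complexity of $5$-coloring $H$-free graphs for every graph $H$. The problem is
polynomial if $H$ is an induced subgraph of $rP_3$, $P_5+rP_1$ or $P_4+rP_2$ for some $r$, and
NP-complete otherwise. Together with earlier work, this completes the classification of $k$-coloring
$H$-free graphs for all $k\ge 5$. The third family is special to this problem: it becomes hard if
lists or a sixth color are allowed.

We also take up the problems on $(P_t,C_\ell)$-free graphs left open by Hell and Huang. We prove that
$4$-coloring is polynomial for $(P_7,C_7)$-free graphs, which extends the theorem of Chudnovsky, Spirkl
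and Zhong on $P_6$-free graphs, and that it is NP-complete for $(P_8,C_7)$-free graphs. We prove that
$k$-coloring is NP-complete for $(P_6,C_5)$-free graphs when $k\ge 7$. This decides all but two of the
triples $(k,t,\ell)$ with $k,\ell\ge 4$. Finally, we compute the chromatic number of $(P_7,C_3)$-free
graphs in polynomial time. All the algorithms start from one reduction, which applies to any fixed
number of colors and any forbidden path.
\end{abstract}

\section{Introduction}

No efficient algorithm for $k$-coloring is expected when $k\ge 3$, and a long line of work asks which
restrictions on the input make one possible. The best studied restriction forbids one graph $H$ as an
induced subgraph. The problem then remains NP-complete unless $H$ is a {\em linear forest}, a disjoint
union of paths; see the survey \cite{Survey}. When $H$ is a single path and $k\ge 4$, the answer is known.
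The problem is polynomial for $P_5$-free graphs \cite{Hoang}. Chudnovsky, Spirkl and Zhong \cite{CSZ}
proved that $4$-coloring is polynomial for $P_6$-free graphs, and Huang \cite{Huang} proved that
$4$-coloring $P_7$-free graphs and $5$-coloring $P_6$-free graphs are NP-complete.

For disconnected $H$, two families are tractable for every $k$, even with lists. They are $P_5+rP_1$, by
Couturier, Golovach, Kratsch and Paulusma \cite{Couturier}, and $rP_3$, by Hajebi, Li and Spirkl \cite{HLS}
and Chudnovsky, Hajebi and Spirkl \cite{CHS}. For list coloring with $k\ge 5$ colors there are no others,
since list $5$-coloring is NP-complete for $(P_4+P_2)$-free graphs \cite{Couturier}. Without lists,
hardness for all $k\ge 5$ was proved for $P_5+P_2$ in \cite{CHSZ} and for $2P_4$ in \cite{HLS}. Recently
Rz\k{a}\.zewski \cite{Rz} proved hardness for $P_4+P_2$ when $k\ge 6$, which settles these values of $k$.
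He noted that $5$-coloring $(P_4+P_2)$-free graphs remains open. The unresolved graphs for $k=5$ are the
induced subgraphs of $P_4+rP_3$ that contain $P_4+P_2$.

Hell and Huang \cite{HH} asked what changes when a cycle is forbidden along with the path. They classified
$k$-coloring of $(P_t,C_\ell)$-free graphs for $k,\ell\ge 4$ up to three problems: $k$-coloring
$(P_6,C_5)$-free graphs, $4$-coloring $(P_6,C_6)$-free graphs, and $4$-coloring $(P_t,C_7)$-free graphs for
$t=7,8$. The second problem and the case $k=4$ of the first are polynomial by \cite{CMSZ,CSZ}. For
triangles, $4$-coloring $(P_t,C_3)$-free graphs is known to be polynomial when $t\le 6$ and NP-complete
when $t\ge 19$; see \cite{JKMM}.

In this paper we complete the classification for five colors. We show that $5$-coloring is polynomial for
$(P_4+rP_2)$-free graphs, for every fixed $r$, and NP-complete for $(P_4+P_3)$-free graphs. The complexity
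of $k$-coloring $H$-free graphs is therefore determined for all $H$ and all $k\ge 5$
(Theorem~\ref{dichotomy}). We also solve the third problem of Hell and Huang: it is polynomial for $t=7$
and NP-complete for $t=8$. Since $P_6$-free graphs are $(P_7,C_7)$-free, this gives a short independent proof
that $4$-coloring $P_6$-free graphs is polynomial. The same algorithm handles $(P_7,C_3)$-free graphs. We
show that their first problem is NP-complete for all $k\ge 7$; we do not settle it for $k=5,6$.

The algorithms share their first step. It produces polynomially many list assignments in which every small
induced subgraph has many copies, with no edges between the copies at positions whose lists meet. An edge
at other positions is often enough to create the forbidden graph. This tells us that certain vertices
behave as though their lists were larger. For five colors we do enlarge the lists, and the coloring we
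return need not respect the original ones. In this way we avoid the hardness of the list problem.

Several ideas come from earlier work. Guessing either a small hitting set or a small sample that one color
class nearly avoids is due to Chudnovsky, Huang, Spirkl and Zhong \cite{CHSZ}. Shrinking lists until a fixed
path disappears is the first step of \cite{HLS}, and the counting of touching copies is in the spirit of
Gartland and Lokshtanov \cite{GL}. Our $4$-coloring algorithm ends with neighborhoods confined to two
complementary lists and a reduction to 2-SAT, as does the algorithm of \cite{CSZ}.

We write $H_1+H_2$ for disjoint union and $rH$ for $r$ disjoint copies of $H$. Two disjoint vertex sets are
{\em complete} to each other if all edges between them are present, and {\em anti-complete} if none is.
A vertex outside a set $M$ is {\em mixed} on $M$ if it is neither complete nor anti-complete to $M$. A
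{\em module} is a set on which no vertex is mixed, and it is {\em proper} if it is not the whole vertex set.
A graph is a {\em join} if its complement is disconnected. {\em Twins} are vertices with the same closed
neighborhood. A {\em list assignment} $L$ gives each vertex a nonempty subset of $\{1,\dots,k\}$, and an
{\em $L$-coloring} is a proper coloring from these lists. We let $W_c$ be the set of vertices whose lists
contain $c$, and $W_B=\bigcup_{c\in B}W_c$. A quantity is {\em bounded} if it has an upper bound that depends
only on the fixed parameters.

\section{Generic List Assignments}

In this section we prove the reduction and derive the consequences that we need. Fix a vertex $s$ of $G$,
called the {\em root}, and let $L$ be a list assignment. A {\em $q$-replication} of a set $U\subseteq V(G)$
is a sequence $f_1,\dots,f_q$ of isomorphisms from $G[U]$ onto induced subgraphs of $G$ with two properties.

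\begin{enumerate}
\item[(R1)] If $s\in U$, then $f_i(s)=s$ for all $i$.
\item[(R2)] If $i\neq j$ and $u,v\in U$ are vertices, possibly equal, whose lists meet, then $f_i(u)$ and
$f_j(v)$ are nonadjacent.
\end{enumerate}

The copies need not be disjoint, and nothing is required of their lists. We call $L$ {\em $q$-generic} if
every set of at most $q$ vertices has a $q$-replication. A replication remains one when lists shrink.

We call a vertex {\em precolored} if its list has one element. We say that $L$ {\em comes from a precoloring}
if the precolored vertices are properly colored, and the list of each other vertex consists of all colors
that do not appear on its precolored neighbors.

We use three standard facts about a set system of VC-dimension $d$ on a finite set. It has at most $(n+1)^d$
traces on any $n$ points \cite{Sauer}. Its dual has VC-dimension less than $2^{d+1}$ \cite{Assouad}. For each
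$\varepsilon>0$ there is $N=N(d,\varepsilon)$ such that every probability distribution on the points has an
{\em $\varepsilon$-approximation} of length $N$ \cite{VC}. This is a sequence of points such that the fraction
of its terms in each set of the system is within $\varepsilon$ of the probability of that set.

\begin{theorem}\label{generic}
Fix $k$, $t$ and $q\ge 2$. Given a rooted $P_t$-free graph $G$, we can compute in polynomial time a family of
$q$-generic list assignments such that every $k$-coloring of $G$ is an $L$-coloring for some $L$ in the family.
If $k=4$, we can require that every member comes from a precoloring.
\end{theorem}

\noindent {\bf Proof.}
Let $\phi$ be a $k$-coloring of $G$. The neighborhoods of $G$ form a set system of bounded VC-dimension.
Indeed, a large shattered set contains many vertices $a_1,\dots,a_m$ of one color. For $i<j$ choose $b_{ij}$
adjacent to exactly $a_i$ and $a_j$ among them. By Ramsey's theorem we may assume that all $b_{ij}$ with
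$i<j\le t$ have one color. Then $a_1b_{12}a_2b_{23}\dots a_t$ is an induced path, a contradiction.

Let $\varepsilon=1/(4q^4)$, and let $N$ be the length of the $\varepsilon$-approximations for this bound on
the dimension. For a list assignment $L$ we consider two kinds of {\em move}.

$\bullet$ Choose a vertex $v$ and a color $c\in L(v)$. Delete all other colors from $L(v)$, and delete $c$ from
the lists of the neighbors of $v$.

$\bullet$ Choose sets of colors $A,B$ with $A\cap B\neq\emptyset$ and $|B\setminus A|\le|A\setminus B|$, and a
sequence of $N$ vertices. Delete the colors of $A$ from each vertex that has list $B$ and is adjacent to at
least $2\varepsilon N$ terms of the sequence.

Suppose that $\phi$ is an $L$-coloring. A move is {\em valid} if it deletes $\phi(v)$ from no list $L(v)$. It
{\em hits} a set $U$ if it shrinks the list of some vertex in $U$. A set of at most $q$ vertices is {\em bad}
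if it has no $q$-replication.

Order the vertices of each bad set. Put two bad sets in the same class if the order-preserving map between them
is an isomorphism that preserves lists and the property of being the root. The number of classes is bounded.
Let $\mathcal F$ be one of them.

\medskip
\noindent {\bf Claim 1.} {\em For every probability distribution on $\mathcal F$, some valid move hits a random
member with probability at least $\varepsilon$.}

\noindent {\bf Proof.}
Write $U(a)$ for the $a$th vertex of $U$. Say that $U,U'\in\mathcal F$ {\em clash} if $U(a)$ is adjacent to
$U'(b)$ for some positions $a,b$ whose lists meet. In any sequence of $q$ members, with repetitions allowed, two
terms clash. Otherwise the sequence would give a $q$-replication of its first term. So two independent random
members $U,U'$ clash with probability at least $q^{-2}$. Hence there are positions $a,b$, with intersecting lists
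$A,B$, such that $U(a)$ is adjacent to $U'(b)$ with probability at least $q^{-4}=4\varepsilon$. Exchanging $U$ and
$U'$ if necessary, we have $|B\setminus A|\le|A\setminus B|$.

Let $p(v)$ be the probability that $U(a)$ is adjacent to $v$. If $p(v)\ge\varepsilon$ for some $v$ with
$\phi(v)\in A$, then the first kind of move, with $v$ and $\phi(v)$, proves the claim. Suppose there is no such
$v$. Take the second kind of move with $A$, $B$ and an $\varepsilon$-approximation of the distribution of $U(a)$.
Every vertex $v$ that it affects has $p(v)\ge\varepsilon$, so the move is valid. It affects $U'(b)$ whenever
$p(U'(b))\ge 3\varepsilon$. This happens with probability at least $\varepsilon$, since $p(U'(b))$ is at most $1$
and has mean at least $4\varepsilon$. \qed

\medskip
\noindent {\bf Claim 2.} {\em A bounded number of valid moves hit all members of $\mathcal F$.}

\noindent {\bf Proof.}
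For $U\in\mathcal F$ let $h(U)$ be the set of valid moves that hit $U$. By Claim 1 and the minimax theorem, there
is a distribution on the valid moves under which each $h(U)$ has probability at least $\varepsilon$.

Take any $n$ members of $\mathcal F$, and let $T$ be their union. The effect of a move on $T$ is determined by the
colors chosen, by at most $N$ traces of neighborhoods on $T$, and by which vertex of $T$, if any, is the chosen
vertex $v$. So the number of subfamilies of these $n$ members that arise as the set hit by a move is at most a
fixed polynomial in $n$. Thus the dual of the system $\{h(U):U\in\mathcal F\}$ has bounded VC-dimension, and so
does the system itself. An $(\varepsilon/2)$-approximation of our distribution meets every $h(U)$. \qed

\medskip
Start with full lists. In each round, apply simultaneously the moves given by Claim 2 for all classes. Then $\phi$
remains a coloring from the lists. A set that is bad after a round was bad before it, and no set of at most $q$
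vertices can be hit in $kq$ rounds. So after at most $kq$ rounds the lists are $q$-generic.

Let $k=4$. A move of the second kind has $|A\setminus B|+|B\setminus A|\le 3$, so $|B\setminus A|\le 1$ and every
vertex it affects becomes precolored. Thus a vertex that is not precolored has lost only colors of precolored
neighbors. Now repeatedly delete the color of each precolored vertex from the lists of its neighbors. The result
is $q$-generic, comes from a precoloring, and still admits $\phi$.

The algorithm tries all choices of the bounded number of moves in each round. It keeps the outcomes that have the
stated properties, which can be tested by brute force. \qed

\medskip
For the rest of this section $G$ is $H$-free, where $H=P_4+rP_2$ or $H=P_7$. In the second case we also assume that
$G$ is $K_5$-free. A {\em tail} is a path $xyz$ of $G$; when $H=P_7$ we require it to be induced.

We define symmetric relations $\perp_0\ \subseteq\ \perp_1\ \subseteq\cdots$ on $V(G)$. Let $u\perp_0v$ if the lists
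of $u$ and $v$ meet. We obtain $\perp_{j+1}$ from $\perp_j$ by adding the pairs given by two rules.

\begin{enumerate}
\item[(T1)] If $xyz$ is a tail whose vertices are pairwise related by $\perp_j$, and $v\perp_jy$ and $v\perp_jz$,
then $v\perp_{j+1}x$.
\item[(T2)] Suppose that $H=P_7$ and $G$ is triangle-free. If the vertices of an induced $7$-cycle are pairwise
related by $\perp_j$, then $v\perp_{j+1}x$ for all $v\in V(G)$ and all $x$ on the cycle.
\end{enumerate}

\begin{lemma}\label{sound}
For every $j$ there is $q$ such that the following hold whenever $L$ is $q$-generic.

(1) If $H=P_4+rP_2$, then no induced $P_4$ has its vertices pairwise related by $\perp_j$.

(2) The root is not related by $\perp_j$ to any of its neighbors.
\end{lemma}

\noindent {\bf Proof.}
Let $m=r+3$ if $H=P_4+rP_2$, and $m=3$ otherwise. Suppose that a conclusion fails. Let $U$ consist of the
offending vertices and all vertices used in deriving the offending relations. Its size is bounded in terms of $j$.
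If $q$ is large, Ramsey's theorem gives an $m$-replication of $U$ in which, for $i<i'$, the adjacency of $f_i(u)$
and $f_{i'}(v)$ depends only on $(u,v)$. Write $u_i$ for $f_i(u)$. Call $u$ and $v$ {\em separated} if $u_i$ and
$v_{i'}$ are nonadjacent whenever $i\neq i'$.

We show by induction that every related pair in the derivations is separated. For $\perp_0$ this is (R2). Suppose
that a rule yields a pair $v,x$ that is not separated. Reversing the order of the copies if necessary, we may assume
that $v_1$ is adjacent to $x_2$ and $x_3$.

Let the rule be (T1). If $H=P_4+rP_2$, then the path $y_2x_2v_1x_3$ and the edges $y_iz_i$ for $4\le i\le r+3$ induce
$H$. If $H=P_7$, then $z_2y_2x_2v_1x_3y_3z_3$ induces $H$. In both cases the listed vertices are distinct, because
they have the adjacencies of $H$ and no two vertices of $H$ have the same open neighborhood.

Let the rule be (T2). The neighbors of $v_1$ on the second and third copies of the cycle occupy the same positions.
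These form a nonempty independent set in a $7$-cycle, so one of them is followed by two positions outside the set.
As before, we obtain an induced $P_7$ with middle vertex $v_1$. This completes the induction.

In (1), the first copy of the $P_4$ and one edge from each of $r$ further copies now induce $H$. In (2), the root
$s_1=s_2$ is adjacent to $v_2$ for every neighbor $v\in U$ of $s$, so $s$ and $v$ are not separated. Both are
contradictions. \qed

\medskip
From now on $\perp$ stands for $\perp_j$ with $j$ bounded. The value of $j$ may increase from the hypothesis of a
statement to its conclusion. Our arguments nest such increases only a bounded number of times. We choose $q$ by
Lemma~\ref{sound} for the largest value reached, and we then call a $q$-generic assignment {\em generic}. For sets,
$A\perp B$ means that $a\perp b$ for all $a\in A$ and $b\in B$. The relation is used only in the analysis.

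\begin{lemma}\label{spread}
Let $ab$ be an edge in a set $S$ with $S\perp\{a,b\}$. If $H=P_4+rP_2$, let $M$ be the component of $G[S]$ containing
$ab$. If $H=P_7$, let $M$ be the smallest module of $G[S]$ containing $a$ and $b$. Then every vertex $v$ of $G$ with
$v\perp\{a,b\}$ satisfies $v\perp M$.
\end{lemma}

\noindent {\bf Proof.}
Let $S'\supseteq S$ be the set of vertices $v$ with $v\perp\{a,b\}$. Put $M_0=\{a,b\}$. Obtain $M_{i+1}$ from $M_i$ by
adding every $x\in S$ that starts a tail $xyz$ with $y,z\in M_i$. By induction and (T1), we have $M_i\perp S'$, with one
further application of the rule at each step. Each $M_i$ is connected. So the vertices added are the neighbors of
$M_i$ in the first case, and the vertices mixed on $M_i$ in the second. Hence the process ends at $M$.

It remains to bound the number of steps. In the first case, connected $H$-free graphs have bounded diameter. In the
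second, let $x_n\in M_n\setminus M_{n-1}$. For $i=n,\dots,2$, the vertex $x_i$ is mixed on $M_{i-1}$ but not on
$M_{i-2}$. Choose $x_{i-1}\in M_{i-1}\setminus M_{i-2}$ whose adjacency to $x_i$ differs from that of the vertices in
$M_{i-2}$. Among $x_1,\dots,x_{i-1}$, the vertex $x_i$ is then adjacent either only to $x_{i-1}$ or to all except
$x_{i-1}$. Vertices of the second kind with indices of equal parity form a clique, so there are at most eight of that
kind. Consecutive vertices of the first kind form an induced path. So $n$ is bounded. \qed

\section{$5$-Coloring $(P_4+rP_2)$-Free Graphs}

In this section we prove the main algorithmic result. We cover the graph by $P_4$-free pieces, each with its own set
of colors, and use 2-SAT to decide which piece colors each vertex.

\begin{theorem}\label{five}
For every fixed $r$, $5$-coloring is polynomial for $(P_4+rP_2)$-free graphs.
\end{theorem}

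\noindent {\bf Proof.}
The input $G$ is $P_{3r+4}$-free. By Theorem~\ref{generic} it suffices, given a generic assignment $L$, either to find
some $5$-coloring of $G$ or to conclude that $G$ has no $L$-coloring.

A {\em $c$-edge} is an edge with both ends in $W_c$. A {\em cell} is a pair $(Q,B)$, where $B$ is a nonempty set of
colors and $Q$ is a component of $G[W_B]$, such that $Q\perp Q$ and $Q$ contains a $c$-edge for each $c\in B$. Cells have
the following properties.

\begin{enumerate}
\item[(P1)] $G[Q]$ is $P_4$-free.
\item[(P2)] $Q\perp W_B$.
\item[(P3)] If $(Q,B)$ and $(Q',B')$ are cells with $B\cap B'\neq\emptyset$, then $Q\perp Q'$.
\end{enumerate}

Property (P1) is Lemma~\ref{sound}(1). For (P2), apply Lemma~\ref{spread} with $S=Q$ to a $c$-edge for each $c\in B$.
For (P3), let $c\in B\cap B'$. By (P2), each vertex of $Q'$ is related to both ends of a $c$-edge of $Q$, so
Lemma~\ref{spread} applies again.

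Two cells $(Q,B)$ and $(Q',B')$ {\em interfere} if one of the following holds.

\begin{enumerate}
\item[(a)] $B\cap B'\neq\emptyset$ and $G[Q\cup Q']$ is connected.
\item[(b)] Some $y\in Q\cap Q'$ has neighbors $x\in Q$ and $z\in Q'$, possibly equal, whose lists meet.
\end{enumerate}

\noindent {\bf Claim 1.} {\em If two cells $(Q,B)$ and $(Q',B')$ interfere, and $Q^*$ is the component of
$G[W_{B\cup B'}]$ containing $Q\cup Q'$, then $(Q^*,B\cup B')$ is a cell.}

\noindent {\bf Proof.}
First we show that $Q\perp Q'$. In case (a) this is (P3). In case (b) we have $z\perp\{x,y\}$, so $z\perp Q$ by
Lemma~\ref{spread}. Thus $Q\perp\{y,z\}$, and Lemma~\ref{spread} for the edge $yz$ of $Q'$ gives $Q\perp Q'$.

So $Q\cup Q'$ is connected, its vertices are pairwise related, and it contains a $c$-edge for each $c\in B\cup B'$. As in
(P2), we get $Q\cup Q'\perp W_{B\cup B'}$. Lemma~\ref{spread} with $S=W_{B\cup B'}$ and any edge of $Q$ now gives
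$Q^*\perp W_{B\cup B'}$. \qed

\medskip
Begin with the cells $(Q,\{c\})$, where $Q$ is a component of $G[W_c]$ with at least two vertices. While two members of the
family interfere, replace them by the cell in Claim 1. This takes at most $5|V(G)|$ steps. If $B\subseteq B'$, the new cell
is $(Q',B')$ itself. If $B$ and $B'$ are incomparable, it has more colors than either of the old cells. So Claim 1 is nested
to depth at most four, as our convention on $\perp$ requires.

From now on, cells are members of the final family. By (a), distinct cells with a common color are disjoint and anti-complete.
By (b) with $x=z$, no edge lies in two cells.

Call $v$ {\em loose} if some $c\in L(v)$ is a color of no cell containing $v$. Then $v$ has no neighbor in $W_c$, since each
$c$-edge lies in a cell with color $c$. It also has no neighbor in a cell $(Q,B)$ with $c\in B$, since it would then belong to
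$Q$. Give each loose vertex such a color $c$. These colors conflict neither with each other nor with any coloring of the
remaining vertices by colors of their cells. So we disregard loose vertices.

A {\em placement} assigns each remaining vertex to a cell containing it, so that no cell $(Q,B)$ receives a clique on $|B|+1$
vertices. An $L$-coloring gives a placement: assign each vertex to a cell that contains it and has its color. Conversely, a
placement gives a $5$-coloring. By (P1) the vertices assigned to $(Q,B)$ induce a $P_4$-free graph. Such graphs are perfect
\cite{Seinsche} and easily colored optimally, so we can color these vertices from $B$. No conflict arises between different
cells. It remains to decide whether a placement exists.

Call a remaining vertex {\em shared} if it lies in at least two cells. The other remaining vertices have only one choice. The
cells containing a vertex have disjoint color sets, each meeting its list. Hence the list of a shared vertex has at least two
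colors.

Suppose a shared vertex $y$ lies in a cell in which it has no shared neighbor. Whether assigning $y$ to this cell creates a
forbidden clique does not depend on any other choice. If it does not, assign $y$ there; this cannot destroy a placement.
Otherwise remove this option for $y$. After doing so for all such pairs, each unassigned vertex $y$ has a shared neighbor in
each of its options. By (b), neighbors of $y$ in different cells have disjoint lists. There are five colors, so $y$ has at most
two options. We reject if it has none, assign it if it has one, and otherwise call it {\em undecided}.

\medskip
\noindent {\bf Claim 2.} {\em If $|B|\ge 2$, then no three pairwise adjacent undecided vertices have $(Q,B)$ as an option.}

\noindent {\bf Proof.}
Suppose $y_1,y_2,y_3$ are such vertices, and let $(Q_i,B_i)$ be the other option of $y_i$. Each $B_i$ is disjoint from $B$. If
$B_i$ meets $B_j$ for some $i\neq j$, then these two cells coincide by (a), and the edge $y_iy_j$ lies in two cells. So
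$B,B_1,B_2,B_3$ are pairwise disjoint. They therefore partition the five colors, and each $B_i$ is a single color, which lies
in $L(y_i)$.

Let $x$ be a shared neighbor of $y_1$ in $Q_1$. By (b), $L(x)$ is disjoint from $L(y_2)$ and $L(y_3)$, and hence from
$B_2\cup B_3$. As $|L(x)|\ge 2$, it meets $B$. So $x\in Q$, and the edge $xy_1$ lies in two cells, a contradiction. \qed

\medskip
Introduce one Boolean variable for each undecided vertex. There are polynomially many forbidden cliques, and by Claim 2 each
gives a clause with at most two literals. So the existence of a placement is an instance of 2-SAT. \qed

\section{$4$-Coloring $P_7$-Free Graphs}

We now turn to four colors. We use the following result of Bonomo, Chudnovsky, Maceli, Schaudt, Stein and Zhong. It lets us
test whether any set of vertices can be colored from its lists using three specified colors.

\begin{lemma}\label{three}(\cite{Bonomo})
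List coloring with lists contained in $\{1,2,3\}$ is polynomial for $P_7$-free graphs.
\end{lemma}

\begin{theorem}\label{four}
$4$-coloring is polynomial for $(P_7,C_7)$-free graphs and for $(P_7,C_3)$-free graphs.
\end{theorem}

\noindent {\bf Proof.}
We may assume that $G$ is connected and $K_5$-free. Each proper module is complete to some vertex, so we reject unless it is
$3$-colorable. If a proper module is not a clique, compute its chromatic number by Lemma~\ref{three} and replace it by a clique
of that size. This makes $G$ smaller and preserves $4$-colorability. It creates no induced $P_7$ or $C_7$, since these graphs
have no twins. In a triangle-free graph it replaces an independent set by one vertex. We repeat the step, rejecting if a $K_5$
appears, until every proper module is a clique.

By Theorem~\ref{generic}, it suffices to decide whether $G$ has an $L$-coloring, where $L$ is generic and comes from a
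precoloring.

\medskip
\noindent {\bf Claim 1.} {\em If $ab$ is an edge and $\{a,b\}\perp V(G)$, then $a$ and $b$ are twins.}

\noindent {\bf Proof.}
Let $M$ be the smallest module of $G$ containing $a$ and $b$. By Lemma~\ref{spread}, $M\perp V(G)$. By Lemma~\ref{sound}(2),
$M$ does not contain the root. So $M$ is proper, and hence a clique. \qed

\medskip
Call an edge {\em essential} if the lists of its ends meet. Only essential edges constrain an $L$-coloring, and none has a
precolored end. So it suffices to color each component of the graph of essential edges. Let $K$ be the vertex set of such a
component, with $|K|\ge 2$. Adjacency below always refers to $G$. Three cases can be solved directly.

{\bf Case 1.} $G[K]$ is a join. Try all ways to divide the colors between its two sides, and apply Lemma~\ref{three} to each
side.

Assume that $G[K]$ is not a join. Since it and its complement are connected, Gallai's theorem \cite{Gallai} says that its
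maximal proper modules partition $K$. We call them {\em parts}; they can be computed in polynomial time. Two parts are complete
or anti-complete to each other, and the only module of $G[K]$ meeting two parts is $K$. A color is {\em global} if it lies in
the lists of two adjacent vertices in different parts.

{\bf Case 2.} At most two colors are global. For each part and global color, introduce a variable that permits the part to use
this color. Adjacent parts cannot both have this permission. The other colors cause no conflict between parts and are always
permitted. Each part is complete to some vertex, so it must be colored with at most three permitted colors. By
Lemma~\ref{three}, this is a computable condition on at most two variables. We obtain an instance of 2-SAT.

{\bf Case 3.} For some color $c$, each component of $G[W_c\cap K]$ consists of pairwise twins. Twins in $K$ have equal lists,
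since $L$ comes from a precoloring. So we may give color $c$ to one vertex of each component, and apply Lemma~\ref{three} to the
rest of $K$.

Assume from now on that none of these cases holds. A vertex of $K$ is {\em big} if its list has at least three colors, and
{\em small} if it has two. Two small vertices, or their lists, {\em cross} if the lists share exactly one color. For a set
$\lambda$ of two colors, $\bar\lambda$ denotes its complement. Two such sets are equal, complementary or crossing. A vertex
$v\in K$ is {\em free} if $v\perp K$. Big vertices are free. We also have the following property.

\begin{enumerate}
\item[(F)] Let $xyz$ be an induced path in $K$ with $y\perp z$. If each of $y,z$ is free or crosses $x$, then $x$ is free.
\end{enumerate}

Indeed, suppose that the list of $v\in K$ misses $L(x)$. Then the two lists are complementary, so $v$ crosses every vertex that
crosses $x$. Hence $v\perp\{y,z\}$, and (T1) gives $v\perp x$.

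\medskip
\noindent {\bf Claim 2.} {\em No two free vertices in different parts are adjacent.}

\noindent {\bf Proof.}
Otherwise Lemma~\ref{spread}, with $S=K$ and this edge, gives $K\perp K$. We may assume that colors $1,2,3$ are global. For each
such color $c$, apply Lemma~\ref{spread} with $S=K$ to an edge of $G[W_c]$ between two parts. This gives $W_c\perp K$. So both
ends of any edge of $G[W_4\cap K]$ are related to all vertices of $G$. By Claim 1 they are twins, and we are in Case 3. \qed

\medskip
\noindent {\bf Claim 3.} {\em Let $M$ be a part containing a big vertex $y$, and let $N$ be the set of its neighbors in
$K\setminus M$. Then all vertices of $N$ are small, and no two of them cross.}

\noindent {\bf Proof.}
By Claim 2, no vertex of $N$ is free, so all are small. Suppose that two of them cross. Then every list of size two crosses the
list of some vertex in $N$, and the crossing pairs form a connected graph on $N$. Crossing vertices $x,x'\in N$ are adjacent,
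since otherwise (F) applied to $xyx'$ makes $x$ free. Let $R\supseteq M$ be the set of vertices of $K\setminus N$ that are
complete to $N$.

Let $w\in K\setminus(M\cup N)$ have an essential edge to some $x\in N$. We show that $w$ is free and belongs to $R$. If $w$ is
big, it is free. If $w$ crosses $x$, it is free by (F) applied to $wxy$. Otherwise $L(w)=L(x)$. Choose $x'\in N$ crossing $x$.
Then $w$ is adjacent to $x'$, since otherwise (F) applied to $x'xw$ makes $x'$ free. So $w$ is free by (F) applied to $wx'y$.
Now, whenever $w$ is adjacent to a vertex $x_1\in N$, it is adjacent to each $x_2\in N$ crossing $x_1$. Otherwise (F) applied to
$x_2x_1w$ makes $x_2$ free. By connectivity, $w\in R$.

Suppose next that some $v\in K\setminus(N\cup R)$ is adjacent to some $w\in R$. Then $w\notin M$. The vertex $w$ has an essential
edge to $N$, so it is free. The vertex $v$ has no essential edge to $N$. Choose $x\in N$, crossing $v$ if $v$ is small. The lists
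of $x$ and $v$ meet, so these vertices are nonadjacent. Now (F) applied to $xwv$ makes $x$ free, a contradiction.

Hence no essential edge leaves $N\cup R$. So $K=N\cup R$ and we are in Case 1. \qed

\medskip
An {\em atom} is a component of the subgraph induced by a part, provided that the component contains a big vertex. The vertices
of $K$ outside the atoms are {\em plain}; they are all small. Atoms are modules of $G[K]$, and by Claim 2 they are pairwise
anti-complete. By Claim 3, for each atom $D$ there is a pair $\lambda,\bar\lambda$ such that each neighbor of $D$ in $K$ has one of
these two lists. Let $N_\lambda(D)$ be the set of those with list $\lambda$.

For a set $\lambda$ of two colors, consider the subgraph induced by the plain vertices with list $\lambda$ and the atoms adjacent
to them. A component $Q$ of this subgraph that contains an atom is a {\em $\lambda$-cluster}. Its plain vertices are {\em inner},
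and form a set $I_Q$. A {\em port} of $Q$ is a plain vertex that has a neighbor in $I_Q$ and whose list crosses $\lambda$. By
Claim 3, the ports of $Q$ are anti-complete to the atoms of $Q$.

\medskip
\noindent {\bf Claim 4.} {\em Ports are free, and no port is an inner vertex of any cluster. Two adjacent ports of $Q$ have a
common neighbor in $I_Q$.}

\noindent {\bf Proof.}
Let $p$ be a port of $Q$. Let $Q'$ consist of $I_Q$ and one big vertex from each atom of $Q$. This set is connected and $p$ is mixed
on it. So there is an induced path $pxy$ with $x\in I_Q$ and $y\in Q'$, and $p$ is free by (F).

The port $p$ has a neighbor $x'\in I_Q$ outside its own part $M$. This is clear if $Q'$ misses $M$. Otherwise, since $Q'$ is
connected and meets at least two parts, some vertex of $Q'\setminus M$ is complete to $M$. This vertex is adjacent to $p$, so it is
inner.

By Claim 2, $x'$ is not free. If $p$ were an inner vertex of some cluster, then $x'$ would be a port of that cluster, and hence free.
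Finally, a port adjacent to $p$ lies in $M$ by Claim 2, and so is adjacent to $x'$. \qed

\medskip
We now describe the conditions that ports and atoms place on the inner vertices. Let $Q$ be a $\lambda$-cluster, and write
$\lambda=\{1,2\}$. A {\em source} is a port or an atom of $Q$. A source can make the following {\em requests}.

$\bullet$ If one of its vertices has a list meeting $\lambda$ in exactly $\{a\}$, it can make the {\em $a$-request}: none of its
neighbors in $I_Q$ has color $a$.

$\bullet$ If both colors of $\lambda$ occur in its lists, it can make the {\em equality request}: all its neighbors in $I_Q$ have the
same color.

A set of requests is {\em satisfiable} if some proper coloring of $I_Q$ from $\lambda$ meets them all. If $G[I_Q]$ is not bipartite,
we reject.

\medskip
\noindent {\bf Claim 5.} {\em For each atom $D$ we can compute clauses, each a disjunction of at most two requests of $D$, such that a
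coloring of the plain vertices extends to $D$ if and only if it satisfies these clauses.}

\noindent {\bf Proof.}
The {\em supply} $\sigma\subseteq\lambda$ is the set of colors of $\lambda$ not used on $N_\lambda(D)$. If $N_\lambda(D)$ is empty, its
only possible value is $\lambda$. Otherwise its possible values are $\emptyset$, $\{1\}$ and $\{2\}$. Define
$\sigma'\subseteq\bar\lambda$ in the same way. The coloring extends if and only if $D$ has an $L$-coloring from $\sigma\cup\sigma'$. As
$D$ has a neighbor, this set has at most three colors, so Lemma~\ref{three} tells us which pairs of values fail.

Say that $\sigma$ {\em improves} on a possible value $\rho$ if some list in $D$ meets $\sigma$ and misses $\rho$. For each failing pair
$(\rho,\rho')$ take the clause ``$\sigma$ improves on $\rho$, or $\sigma'$ improves on $\rho'$''. If this clause is false, a coloring of
$D$ from $\sigma\cup\sigma'$ would give one from $\rho\cup\rho'$ by renaming colors, so none exists. If $(\sigma,\sigma')$ fails, then
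its own clause is false.

Finally, the statement that $\sigma$ improves on $\rho$ is either impossible or a request. For $\rho=\{2\}$ it can only be the
$1$-request, and symmetrically for $\rho=\{1\}$. For $\rho=\emptyset$ it is the equality request if both colors occur in the lists of
$D$, and the $a$-request if only $a$ does. \qed

\medskip
The next claim is the only step that needs a cycle to be forbidden.

\medskip
\noindent {\bf Claim 6.} {\em Let $\mathcal R$ be a minimal unsatisfiable set of requests on $Q$, no two of which come from adjacent ports.
Then either $|\mathcal R|\le 2$, or $|\mathcal R|=3$ and $\mathcal R$ contains the equality request of an atom with at least two vertices.}

\noindent {\bf Proof.}
Let $|\mathcal R|\ge 3$. Two requests from one source either contradict each other or one implies the other, so the sources are distinct.
They are pairwise anti-complete. Choose a {\em representative} vertex in each source. For an $a$-request, choose one whose list meets
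$\lambda$ in $\{a\}$, and prescribe color $a$ for it. Let $\Gamma$ be the subgraph of $G$ induced by $I_Q$ and the representatives. A subset
of $\mathcal R$ is satisfiable if and only if $I_Q$, together with the representatives of that subset, has a proper coloring from $\lambda$
that uses the prescribed colors.

So $\Gamma$ contains an induced odd cycle, or an induced path whose ends have prescribed colors inconsistent with its parity. By minimality,
this cycle or path contains all the representatives. As $G$ is $P_7$-free, the cycle has at most seven vertices and the path at most six. The
representatives are independent, so there are exactly three. In particular, the cycle is a $7$-cycle.

Consider the path. It has five or six vertices. Let $p,p'$ be its ends and $z$ the third representative. The request of $z$ is an equality
request, since otherwise $z$ and one end would already be inconsistent. We are done unless the atom of $z$ is $\{z\}$. In that case every
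interior vertex of the path has both colors $1$ and $2$ in its list. Let the prescribed color of $p$ be $1$. Then $2\notin L(p)$, so $p$ has a
precolored neighbor $u$ of color $2$. The vertex $u$ has no neighbor in the interior of the path.

If the path has six vertices, then $u$ is adjacent to $p'$, since $G$ is $P_7$-free. If it has five, then the prescribed color of $p'$ is $2$,
and $p'$ has a precolored neighbor $u'$ of color $1$. The only neighbor of $u$ on the path is $p$, and the only neighbor of $u'$ is $p'$. So
$u$ and $u'$ are adjacent, again since $G$ is $P_7$-free.

In all remaining cases we have found an induced $7$-cycle $C$. This is a contradiction if $G$ is $C_7$-free. Suppose that $G$ is
triangle-free. Then atoms are single vertices, so all representatives are free. If $C$ lies in $\Gamma$, its other vertices have list
$\lambda$, and so $V(C)\perp V(C)$. Otherwise $C$ contains an edge at $z$ whose two lists contain $\lambda$, and every list on $C$ meets
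$\lambda$. Lemma~\ref{spread} with $S=V(C)$ again gives $V(C)\perp V(C)$. By (T2) we have $V(C)\perp V(G)$. By Claim 1, consecutive vertices
of $C$ are twins, which is impossible. \qed

\medskip
We build a formula with one variable for the color of each plain vertex that is not inner, and one variable for each request. By Claim 4, every
port has a color variable. The clauses are as follows.

$\bullet$ Adjacent plain vertices that are not inner receive different colors.

$\bullet$ If a port of a $\lambda$-cluster takes its color in $\lambda$, then its request variable for that cluster is true.

$\bullet$ The clauses of Claim 5 hold.

$\bullet$ The requests of two adjacent ports of a cluster are not both true.

$\bullet$ For each set $\mathcal R$ as in Claim 6, some request of $\mathcal R$ is false.

An $L$-coloring of $K$ satisfies the formula. Set the request of a port to true if the port takes its color in $\lambda$, and the request of an
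atom to true if the coloring meets it. The fourth kind of clause holds by Claim 4. Conversely, in a satisfying assignment the true requests on
each cluster form a satisfiable set, and we color its inner vertices accordingly. Every essential edge from an inner vertex to a plain vertex
goes to an inner vertex or a port of the same cluster. So the plain vertices are properly colored, and by Claim 5 the coloring extends to all
atoms.

It remains to remove the clauses with three literals. Let $D$ be an atom with at least two vertices. If Claim 5 gives no clause for $D$, set all
its variables to false. Otherwise every $L$-coloring of $K$ meets all its equality requests. Indeed, if $N_\lambda(D)$ and $N_{\bar\lambda}(D)$
are both nonempty, then an edge of $D$ needs one color from each of $\lambda$ and $\bar\lambda$. If $N_{\bar\lambda}(D)$ is empty, then the
existence of a failing pair shows that $D$ cannot be colored from $\bar\lambda$ alone. So we may set these variables to true. By Claim 6, what is
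left is an instance of 2-SAT of polynomial size. \qed

\medskip
Gravier, Ho\`ang and Maffray \cite{GHM} proved that $\chi\le(t-2)^{\omega-1}$ for $P_t$-free graphs with $t\ge 4$. Thus $(P_7,C_3)$-free graphs
are $5$-colorable. With Lemma~\ref{three} and Theorem~\ref{four} we obtain the following.

\begin{corollary}
The chromatic number of a $(P_7,C_3)$-free graph can be computed in polynomial time.
\end{corollary}

\section{The Complexity of $k$-Coloring}

We now prove three hardness results and state the resulting classifications. Each reduction is from 3-SAT with three distinct variables in every
clause. The first uses two familiar devices \cite{Couturier,HLS,Rz}: edges between vertices with disjoint lists destroy induced paths, and a
clique enforces the lists.

\begin{theorem}\label{P4P3}
$5$-coloring is NP-complete for $(P_4+P_3)$-free graphs.
\end{theorem}

\noindent {\bf Proof.}
We write lists without braces, and first construct a graph with lists.

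$\bullet$ For each variable introduce two nonadjacent {\em literal vertices}, one for each of its literals, with list $45$.

$\bullet$ Join these two vertices by two paths. The interior vertices of the first have lists $14,12,24$, in this order. Those of the second have
lists $35,13,12,23,35$.

$\bullet$ For each clause introduce a vertex with list $123$ and three neighbors of it, with lists $14$, $24$ and $35$. Make these adjacent,
respectively, to the first literal, to the second literal, and to the negation of the third literal.

The first path forbids exactly that both literal vertices have color $4$, and the second that both have color $5$. Read color $5$ as true. The
four vertices of a clause fail to be colorable exactly when the three neighbors are forced to colors $1,2,3$, that is, when all three literals
are false. So a coloring from the lists exists if and only if the formula is satisfiable.

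Let $X$ be the set of literal vertices, and $Y$ the set of vertices whose lists are contained in $123$. Let $A$ be the set of vertices with list
$14$ or $24$, and $B$ the set with list $35$. Add {\em extra edges} making $X$ complete to $Y$, and $B$ complete to $A$ and to the vertices with
list $12$. These edges join disjoint lists, so they do not affect colorability. Finally, add a clique $\{w_1,\dots,w_5\}$, and make $w_c$ adjacent
to every old vertex whose list lacks $c$. The resulting graph is $5$-colorable if and only if the formula is satisfiable.

Let $T$ be an induced $P_3$, and let $S$ be the set of vertices anti-complete to $T$. We show that $S$ is $P_4$-free.

{\bf Case 1.} $T$ contains some $w_c$. Then $S\subseteq W_c$. For $c\le 3$ this set induces a matching. For $c=4,5$ it induces disjoint stars
centered in $X$.

In the other cases $w_c\in S$ only if $c$ lies in all three lists of $T$.

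{\bf Case 2.} $T$ contains an extra edge. If this edge joins $X$ to $Y$, then $S\subseteq A\cup B$. Otherwise $S$ is contained in $X\cup Y$ and has
no vertex with list $12$. Every edge inside $Y$ has an end with list $12$. So in both cases $S$ lies in an induced complete bipartite graph.

{\bf Case 3.} Both edges of $T$ come from the first stage. Because $T$ is induced, there are three possibilities. If its center is in $X$ and its
ends are in $A$, then $S\subseteq W_4\cup\{w_4\}$. If its center is in $X$ and its ends are in $B$, then $S\subseteq W_5\cup\{w_5\}$. Both sets
induce disjoint stars and an isolated vertex. Otherwise the lists along $T$ are $(14,123,24)$, $(14,12,24)$ or $(13,12,23)$. Then
$S\subseteq A\cup Y$, and each component of this set is a $P_3$. \qed

\medskip
The next two reductions follow the scheme of Huang \cite{Huang} and Hell and Huang \cite{HH}. Two sets $X$ and $Y$ are complete to each other, and
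each remaining vertex chooses between their colors. We use the following observation.

\begin{enumerate}
\item[(O)] If an induced path, or an induced cycle of length at least five, meets both $X$ and $Y$, then its vertices in $X\cup Y$ induce a join.
They therefore form a subpath on two or three vertices.
\end{enumerate}

\begin{theorem}\label{P8C7}
$4$-coloring is NP-complete for $P_8$-free graphs with no induced cycle of length at least six.
\end{theorem}

\noindent {\bf Proof.}
We construct a graph on $X\cup Y\cup Z$, with $X$ complete to $Y$.

$\bullet$ Put two adjacent vertices $w_1,w_2$ in $X$.

$\bullet$ For each variable put three vertices in $Y$: two adjacent literal vertices and a {\em reference vertex}.

$\bullet$ For each clause introduce a $5$-cycle $p_1p_2yp_3y'$ with $y,y'\in Y$ and $p_1,p_2,p_3\in Z$. For $i=1,2,3$ add a path $p_ix_ir_i$ with
$x_i\in X$ and $r_i\in Z$. Make $r_i$ adjacent to the $i$th literal of the clause and to the reference vertex of its variable.

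$\bullet$ For each clause make $w_1$ adjacent to $r_1,p_2,r_3$, and make $w_2$ adjacent to $p_1,r_2,p_3$.

In a $4$-coloring we may assume that $w_i$ has color $i$. Since $Y$ contains an edge, $Y$ uses colors $3,4$ and $X$ uses colors $1,2$. Call a
literal true if it has the color of its reference vertex. In each clause some $p_i$ has color $1$ or $2$, since the $5$-cycle is not bipartite. If
$r_i$ also had color $1$ or $2$, its color would differ from that of $p_i$, and $x_i$ could not be colored. So $r_i$ has color $3$ or $4$, and the
$i$th literal is true.

Conversely, take a satisfying assignment. Color the reference vertices and true literals $3$, and the false literals $4$. In each clause choose a
true literal, say the $i$th. Color $r_i$ with $4$, and color the $5$-cycle minus $p_i$ with $3$ and $4$. Give $p_i$, and each $r_j$ with $j\neq i$,
its available color in $\{1,2\}$. Each $x_j$ now has exactly one neighbor colored from $\{1,2\}$, and takes the other color.

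Let $F$ be an induced path, or an induced cycle of length at least five. We show that it has at most seven vertices in the first case and five in
the second. The components of $G[Z]$ have at most two vertices, so this follows from (O) if $F$ meets both $X$ and $Y$. Each component of
$G[Y\cup Z]$ arises from a $5$-cycle by replacing vertices with independent sets, so the statement holds if $F$ misses $X$.

Suppose that $F$ misses $Y$. The components of $G[X\cup Z]-\{w_1,w_2\}$ are the paths $r_1x_1p_1p_2x_2r_2$ and $r_3x_3p_3$. So we may assume that
$F$ contains some $w_i$. Any three consecutive vertices on one of these paths include a neighbor of $w_i$. Hence the non-neighbors of $w_i$ in
$X\cup Z$ form components with at most two vertices, and the bounds follow. \qed

\begin{theorem}\label{P6C5}
For every $k\ge 7$, $k$-coloring is NP-complete for $(P_6,C_5)$-free graphs.
\end{theorem}

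\noindent {\bf Proof.}
By adding dominating vertices, it suffices to treat $k=7$. Let $F$ be the complement of the square of $C_{13}$; critical graphs of this kind are
studied in \cite{HMRSV}. Its largest independent sets consist of three consecutive vertices of the cycle. So $F$ is not $4$-colorable, but it becomes
$4$-colorable when any vertex is deleted. Similarly, the complement $F'$ of $C_7$ is not $3$-colorable, but becomes so when any vertex is deleted.

A connected set of at most five vertices in the square of $C_{13}$ lies within nine consecutive vertices, and these induce an interval graph. So this
square has no induced $C_4$ or $C_5$, and neither has $C_7$. Hence $F$ and $F'$ are $(2P_2,C_5)$-free, and in particular $P_6$-free.

Let $Z$ be an independent set with one vertex for each occurrence of a literal in a clause.

$\bullet$ For each clause take a copy of $F$ in which three consecutive vertices are its three occurrences. Put its other vertices in $X$.

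$\bullet$ For each variable take a copy of $F'$ and two nonadjacent vertices in it. Replace one by the set of positive occurrences of the variable,
and the other by the set of negative occurrences. Put the other five vertices in $Y$.

$\bullet$ Add a separate $K_4$ to $X$ and a separate $K_3$ to $Y$, and make $X$ complete to $Y$.

In a $7$-coloring we may assume that $X$ uses colors $1,\dots,4$ and $Y$ uses colors $5,6,7$. Each clause has an occurrence colored from $\{5,6,7\}$,
and no variable has both a positive and a negative occurrence so colored. This gives a satisfying assignment. Conversely, choose one true occurrence in
each clause. Then $Y$ together with the chosen vertices is $3$-colorable, and $X$ together with the rest of $Z$ is $4$-colorable.

Since $Z$ is independent, (O) shows that no induced $P_6$ or $C_5$ meets both $X$ and $Y$. One that misses $Y$ would lie in a copy of $F$. One that
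misses $X$ would give an induced subgraph of $F'$, since no two vertices of $P_6$ or $C_5$ have the same neighborhood. So the graph is
$(P_6,C_5)$-free. \qed

\medskip
We can now state the two classifications.

\begin{theorem}\label{dichotomy}
Let $k\ge 5$ and let $H$ be a graph. Then $k$-coloring is polynomial for $H$-free graphs if, for some $r$,

(1) $H$ is an induced subgraph of $rP_3$ or $P_5+rP_1$, or

(2) $k=5$ and $H$ is an induced subgraph of $P_4+rP_2$.

\noindent In all other cases it is NP-complete.
\end{theorem}

\noindent {\bf Proof.}
Case (1) is polynomial by \cite{CHS,Couturier}, and case (2) by Theorem~\ref{five}. Suppose that neither holds. We may assume that $H$ is a linear
forest \cite{Survey}, so its largest component is a path with at least four vertices. If that path has at least six vertices, then $H$ contains $P_6$
and we apply \cite{Huang}. If it has five, then $H$ contains $P_5+P_2$ and we apply \cite{CHSZ}. Suppose that it has four. For $k\ge 6$, $H$ contains
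$P_4+P_2$ and we apply \cite{Rz}. For $k=5$, $H$ contains $P_4+P_3$ and we apply Theorem~\ref{P4P3}. \qed

\begin{theorem}\label{table}
Let $k\ge 4$ and $\ell\ge 4$, and suppose that $(k,t,\ell)$ is neither $(5,6,5)$ nor $(6,6,5)$. Then $k$-coloring is polynomial for
$(P_t,C_\ell)$-free graphs if $\ell=4$, or $t\le 5$, or $(k,t)=(4,6)$, or $(k,t,\ell)=(4,7,7)$. Otherwise it is NP-complete.
\end{theorem}

\noindent {\bf Proof.}
The case $\ell=4$ is polynomial by \cite{GPS}, the case $t\le 5$ by \cite{Hoang}, and the other two by Theorem~\ref{four}. Hell and Huang \cite{HH}
proved NP-completeness in three ranges: $\ell=5$ and $t\ge 7$; $k\ge 5$, $t\ge 6$ and $\ell\ge 6$; and $k=4$, $t\ge 7$ and $\ell\ge 6$ with
$\ell\neq 7$. What remains is $k=4$, $\ell=7$, $t\ge 8$, which follows from Theorem~\ref{P8C7}, and $k\ge 7$, $t=6$, $\ell=5$, which is
Theorem~\ref{P6C5}. \qed

\section{Conclusions}

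The complexity of $k$-coloring $H$-free graphs is now known for every $H$ and every $k\ge 5$. In this range it agrees with the complexity of list
coloring, with one exception: five colors and the graphs between $P_4+P_2$ and $P_4+rP_2$. The proof of Theorem~\ref{five} explains the exception.
A choice among three cells needs three disjoint lists of size two, and five colors are too few.

For $(P_t,C_\ell)$-free graphs with $k,\ell\ge 4$, two cases are left.

\begin{problem}
What is the complexity of $5$-coloring and of $6$-coloring $(P_6,C_5)$-free graphs?
\end{problem}

For triangle-free graphs, Theorem~\ref{four} and \cite{JKMM} leave the following range.

\begin{problem}
What is the complexity of $4$-coloring $(P_t,C_3)$-free graphs for $8\le t\le 18$?
\end{problem}

The exponents of our algorithms come from Ramsey's theorem and are very large. It would be useful to have direct algorithms, starting with
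$5$-coloring $(P_4+P_2)$-free graphs.

\end{document}
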